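\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{result}{Result}

\begin{document}

\title{Global convergence to chimera death under mean-field diffusive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chimera death was found numerically in a network of Stuart-Landau oscillators with mean-field diffusive coupling of strength $\epsilon$ and density $Q$ [T.~Banerjee, arXiv:1409.7895]. Here we determine the global dynamics of this network for any number $N\geq2$ of oscillators. For eigenfrequency $\omega\geq1$ we prove, with an explicit Lyapunov function, that every solution converges to a steady state if and only if $\epsilon(1-Q)\geq2$. Under this condition amplitude death attracts every solution up to $\epsilon=1+\omega^2$. Beyond that value, for $\omega\geq\sqrt3$, almost every solution ends in a two-level pattern, and we find all the stable patterns. A pattern is stable exactly when the imbalance between its two branches is below an explicit bound, which always exceeds $1/3$. Finally, for large networks with symmetrically distributed initial states, we predict the final branch of an oscillator from the sign of a linear function of its initial state.
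\end{abstract}

\maketitle

Networks of identical oscillators often settle into states that are less symmetric than the network itself. One example is the {\it chimera}, in which a coherent domain coexists with an incoherent one \cite{kuro,chireview}. Another is {\it oscillation death} (OD), in which the oscillators stop on different branches of a steady state created by the coupling. OD is distinct from {\it amplitude death} (AD), in which they all stop at the same point \cite{kosprep}.

Zakharova, Kapeller and Sch\"oll \cite{scholl} discovered a state that combines the two, the {\it chimera death} (CD). It is a steady state in which neighbors share a branch in one domain and take the branches in a random order in another. They used nonlocal coupling. Banerjee \cite{ban} then showed, by simulating $100$ oscillators, that mean-field diffusive coupling is enough. He observed a route from in-phase synchronized oscillation (IPS) through AD to CD, and noted that its boundaries agree with the bifurcation curves of two oscillators derived in Ref.~\cite{bg}. He explained the role of the initial conditions qualitatively, and regarded the final pattern as hard or impossible to predict.

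Later analytical work on such patterns is local and relies on reductions. Premalatha {\it et al.} \cite{prem} studied a globally coupled network through the linear stability of two equal antisymmetric populations. Schneider {\it et al.} \cite{schneider} estimated the stability boundaries of clustered OD on rings from a two-oscillator approximation with a fitted correction. Recent rigorous studies of Stuart-Landau networks \cite{millan,chen} treat couplings that preserve the rotational symmetry. To our knowledge, no earlier result says what happens to an arbitrary initial state in the model of Ref.~\cite{ban}, or which of the $2^N$ conceivable patterns are stable.

In this paper we answer three questions. When does every oscillation of the network die? Which patterns can remain? Which of them does a given initial state select? We find a sharp threshold for the first, a complete list for the second, and a large-$N$ rule for the third. All the results are proved, and none rests on simulation.

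The network of Ref.~\cite{ban} is
\begin{equation}\label{ls}
\dot Z_i=(1+j\omega-|Z_i|^2)Z_i+\epsilon\,(Q\bar x-x_i),\qquad i=1,\dots,N,
\end{equation}
where $Z_i=x_i+jy_i$, a bar denotes the average over $i$, $\epsilon\geq0$ and $0\leq Q\leq1$. We identify $Z_i$ with the vector $(x_i,y_i)$. Throughout, $N\geq2$ and $\omega\geq1$; Ref.~\cite{ban} uses $\omega=2$. We put
\[
\kappa=\epsilon(1-Q),\qquad D_0=1+\omega^2,\qquad \rho_i=|Z_i|^2,\qquad \mu_i=1-\rho_i .
\]

\begin{result}\label{r1}
Every solution of Eq.~\eqref{ls} converges to a steady state if and only if $\epsilon(1-Q)\geq2$.
\end{result}

The main step holds for a much larger class of networks. Consider
\begin{equation}\label{gen}
\dot x_i=\mu_ix_i-\omega_iy_i-(Kx)_i+c_i,\qquad \dot y_i=\omega_ix_i+\mu_iy_i ,
\end{equation}
where the $c_i$ are constants, $\omega_i^2>1/2$, and $K$ is any symmetric matrix whose eigenvalues are at least $2$. Equation~\eqref{ls} has $c=0$ and $K=\epsilon(I-Q\Pi)$, where $\Pi$ is the matrix with all entries $1/N$. The smallest eigenvalue of this $K$ is $\kappa$.

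Let $u_i$ and $w_i$ denote the two right-hand sides in Eq.~\eqref{gen}, and define
\begin{equation}\label{V}
V=\frac12\sum_i\left[u_i^2+w_i^2+x_i(u_i+c_i)-y_iw_i-\int_0^{\mu_i}\frac{(1-s)(s^2-\omega_i^2)}{s^2+\omega_i^2}\,ds\right].
\end{equation}
We claim that along every solution
\begin{equation}\label{Vdot}
\dot V\leq-u^{T}(K-2I)u-\sum_i\Big(1-\frac1{2\omega_i^2}\Big)\rho_i\,|\dot Z_i|^2 .
\end{equation}
The idea of adding the squared velocity to an indefinite ``mixed potential'' is due to Brayton and Moser \cite{bm}. The Stuart-Landau nonlinearity couples $x_i$ and $y_i$ in a way that has no such potential, and the integral in Eq.~\eqref{V} is chosen to compensate for this.

To prove the claim, put $p_i=x_iu_i+y_iw_i$, so that $\dot\mu_i=-2p_i$. Differentiating Eq.~\eqref{gen} gives
\[
\dot u_i=\mu_iu_i-\omega_iw_i+\dot\mu_ix_i-(Ku)_i,\qquad \dot w_i=\omega_iu_i+\mu_iw_i+\dot\mu_iy_i .
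\]
Using the symmetry of $K$ in the second line below, we obtain
\begin{align*}
\frac{d}{dt}\,\frac12\sum_i(u_i^2+w_i^2)&=\sum_i\big[\mu_i(u_i^2+w_i^2)-2p_i^2\big]-u^TKu,\\
\frac{d}{dt}\,\frac12\sum_i\big[x_i(u_i+c_i)-y_iw_i\big]&=\sum_i\Big[u_i^2-w_i^2+\frac12\dot\mu_i(x_i^2-y_i^2)\Big].
\end{align*}
Let $D_i=\mu_i^2+\omega_i^2$ and $\gamma_i=(\omega_ix_i-\mu_iy_i)/D_i$. Then
\[
x_i^2-y_i^2-\frac{\rho_i(\mu_i^2-\omega_i^2)}{D_i}=\frac{2(\omega_i^2x_i^2-\mu_i^2y_i^2)}{D_i}=2\gamma_iw_i .
\]
Adding the derivative of the integral term therefore yields the identity
\[
\dot V=-u^T(K-2I)u-\sum_i\big[\rho_i(u_i^2+w_i^2)+2p_i^2+2\gamma_ip_iw_i\big].
\]
By the Cauchy-Schwarz inequality, $\gamma_i^2\leq\rho_i/D_i\leq\rho_i/\omega_i^2$. Hence $2p_i^2+2\gamma_ip_iw_i\geq-\gamma_i^2w_i^2/2\geq-\rho_iw_i^2/(2\omega_i^2)$, which proves Eq.~\eqref{Vdot}.

Solutions are bounded, because $\dot{\bar\rho}/2\leq\bar\rho-\bar\rho^{\,2}+(\bar\rho\,\overline{c^2})^{1/2}$. By LaSalle's principle, the limit set of a solution is a connected invariant set on which $\dot V=0$. On this set $Z_i\dot Z_i=0$, so every $Z_i^2$ is constant in time. Thus {\it every solution of Eq.~\eqref{gen} approaches the set of steady states.} This statement allows frequency mismatch. It also allows $\Pi$ to be replaced by any symmetric stochastic matrix, such as that of a nonlocal ring.

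We now return to Eq.~\eqref{ls} and describe its steady states. We use the following functions of $\mu$:
\[
D=\mu^2+\omega^2,\qquad G=3\mu^2-2\mu+\omega^2,\qquad B=\mu^3+3\omega^2\mu-2\omega^2,\qquad \psi=\frac{B}{DG},\qquad L=D-\epsilon\mu .
\]
Note that $G>0$ for real $\mu$. The equation $\dot y=0$ says that $(\mu+j\omega)Z=-q$ for some real $q$, that is,
\begin{equation}\label{null}
x=X(q)\equiv-\frac{q\mu}{D},\qquad y=\frac{q\omega}{D},\qquad q^2=(1-\mu)D .
\end{equation}
Since $d[(1-\mu)D]/d\mu=-G$, the last equation defines $\mu\leq1$ as a smooth decreasing function of $q^2$. So $q$, which has the sign of $y$, parametrizes the curve $\dot y=0$. With $\rho=1-\mu$ we have
\begin{equation}\label{ids}
X'(q)=-\frac{\mu}{D}+\frac{2\rho(\omega^2-\mu^2)}{DG}=-\psi,\qquad
\frac1{D_0}-\frac\mu D=\frac{\rho\,(\omega^2-\mu)}{D_0D}>0\quad(q\neq0).
\end{equation}
Define the odd function
\[
H(q)=q+\epsilon X(q)=\frac{qL}{D},\qquad H'(q)=1-\epsilon\psi .
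\]
The equations $\dot x_i=0$ read $H(q_i)=h$, where $h=\epsilon Q\bar x$. Averaging them to eliminate $\bar x$, we see that the steady states correspond exactly to the solutions of
\begin{equation}\label{ss}
H(q_i)=h\quad(i=1,\dots,N),\qquad (1-Q)h+Q\bar q=0 .
\end{equation}

Suppose that $\kappa\geq2$, so that $Q<1$. We show that Eq.~\eqref{ss} has finitely many solutions. Each $\mu_i$ is a root of the monic quintic
\[
P_h(\mu)=(\mu-1)L^2+h^2D ,
\]
so each $h$ gives finitely many states. For $h\neq0$, the polynomial $L$ does not vanish at a root of $P_h$, and $q_i=hD/L$. The second equation in \eqref{ss} becomes
\[
1-Q+\frac QN\sum_i\frac{D(\mu_i)}{L(\mu_i)}=0 .
\]
Multiply the left-hand sides over all $5^N$ choices of complex roots $\mu_i$. The product is symmetric in the roots, so it is a rational function of $h$. As $h\to\infty$, two roots tend to $\pm j\omega$ and the other three are asymptotic to the cube roots of $-h^2$. Each $D/L$ then tends to $0$ or $1$, and each factor has a limit of at least $1-Q>0$. The product is therefore not identically zero, and only finitely many $h$ can occur. A connected limit set that consists of steady states must then be a single point. This proves the ``if'' part of Result~\ref{r1}.

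For $\kappa<2$, consider the invariant plane $Z_1=\dots=Z_N=\sqrt\rho\,e^{j\theta}$. On it,
\[
\dot\theta=\omega+\frac\kappa2\sin2\theta>0,\qquad
\frac{d}{dt}\frac1\rho=2-\frac{2-\kappa-\kappa\cos2\theta}{\rho}.
\]
The term $\kappa\cos2\theta=d(\ln\dot\theta)/dt$ has zero mean over one turn. The linear equation for $1/\rho$ therefore contracts at the mean rate $2-\kappa>0$, and it has a unique periodic solution, which is positive. This is the IPS orbit, and it attracts every nonzero point of the plane. The proof of Result~\ref{r1} is complete.

Next we show that the first two stages of the route observed in Ref.~\cite{ban} are global.

\begin{result}\label{r2}
(i) The AD state $Z_i=0$ is globally asymptotically stable if and only if $Q<1$ and $2/(1-Q)\leq\epsilon\leq1+\omega^2$.
(ii) If $\omega\geq\sqrt3$, $2\leq\epsilon\leq1+\omega^2$ and $\epsilon(1-Q)<2$, then almost every solution converges to the IPS orbit.
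\end{result}

We write the linear part of one oscillator, with the mean field removed, as
\[
A=\begin{pmatrix}1-\epsilon&-\omega\\ \omega&1\end{pmatrix}.
\]
For (i), let $\kappa\geq2$ and $\epsilon\leq D_0$. By Eq.~\eqref{ids}, $H(q)$ has the sign of $q$. In Eq.~\eqref{ss} all the $q_i$ then have the sign of $h$, which forces $h=0$ and $q_i=0$. So every solution tends to the origin. Since $V$ decreases strictly along nonconstant solutions, the origin is the strict global minimum of $V$, and it is therefore stable. Conversely, for $\kappa<2$ the IPS orbit exists. For $\epsilon>D_0$ we have $\det A=D_0-\epsilon<0$, and the origin is unstable to perturbations of zero mean.

For (ii), let $d=Z_i-Z_k$ and $v=(Z_i+Z_k)/2$. The mean field cancels from the difference, leaving
\[
\dot d=Ad-\big(|v|^2+|d|^2/4\big)d-2(v\cdot d)v .
\]
Let $M$ be the symmetric $2\times2$ matrix with diagonal entries $1$ and off-diagonal entries $b=2(\epsilon-1)/(\epsilon\omega)$. Our hypotheses give $0<b\leq2\omega/(1+\omega^2)\leq\sqrt3/2$ and
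\[
d\cdot MAd=-\frac{\epsilon-2}{\epsilon}\Big[(\epsilon-1)d_1^2+\frac{2(\epsilon-1)}{\omega}d_1d_2+d_2^2\Big]\leq0 .
\]
The Kantorovich inequality gives $d\cdot Md\geq\sqrt{1-b^2}\,|d||Md|\geq|d||Md|/2$. Consequently
\[
|v|^2\,d\cdot Md+2(v\cdot d)(v\cdot Md)\geq|v|^2\big(2\,d\cdot Md-|d||Md|\big)\geq0 .
\]
Thus $\frac{d}{dt}(d\cdot Md)\leq-\frac12|d|^2\,d\cdot Md$, and $d\to0$. Every limit set lies in the in-phase plane. The limit set of a bounded solution is internally chain transitive \cite{hsz}, and the only such sets in this plane are the origin and the IPS orbit. The origin has an eigenvalue with real part $1-\kappa/2>0$. By the center-stable manifold theorem \cite{shub}, the solutions converging to a steady state with an eigenvalue of positive real part form a set of measure zero. This proves (ii).

We now turn to the chimera death region. From here on we assume
\begin{equation}\label{cd}
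\epsilon>1+\omega^2,\qquad \epsilon(1-Q)\geq2,\qquad Q>0 ,
\end{equation}
and put $\alpha=Q/(1-Q)$. The second condition is equivalent to $\alpha\leq(\epsilon-2)/2$.

We first determine the shape of $H$. The polynomial $B$ is increasing, with $B'=3D$, and has one real zero $\mu_0\in(0,2/3)$. So $\psi\leq0$ for $\mu\leq\mu_0$. For $\mu_0<\mu<1$ we have $0<B<\mu D$, and
\[
(DG)^2\,\frac{d\psi}{d\mu}=3D^2G-B\,[\,2\mu G+(6\mu-2)D\,].
\]
This is positive if the bracket is not positive. Otherwise, using $\mu^2+3\omega^2\geq2D$, it exceeds
\[
D\big[(\mu^2+3\omega^2)G-2\mu(3\mu-1)D\big]\geq2D^2(\omega^2-\mu)>0 .
\]
Since $\psi(1)=1/D_0>1/\epsilon$, the quartic equation $DG=\epsilon B$ has exactly one root $\mu_c\leq1$, and $\mu_0<\mu_c<1$. Let $q_c>0$ be the corresponding value of $q$. Then $H'<0$ for $|q|<q_c$, $H'>0$ for $|q|>q_c$, and $H\to\infty$ as $q\to\infty$.

Put $h_c=-H(q_c)>0$. For $|h|<h_c$ the equation $H(q)=h$ has three solutions,
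\[
q_-(h)<-q_c<q_0(h)<q_c<q_+(h).
\]
We call them the lower, middle and upper branch, and extend them continuously to $|h|=h_c$. Let $q_e=q_+(h_c)$, and define
\begin{equation}\label{mc}
m_c=\frac{q_e-q_c+2h_c(1-Q)/Q}{q_e+q_c}.
\end{equation}
This number does not depend on $N$. A {\it pattern} is a sequence $s\in\{+,-\}^N$, and its {\it imbalance} is $m=(2n-N)/N$, where $n$ is the number of plus signs. A steady state {\it realizes} $s$ if $s_iq_i\geq q_c$ for every $i$. CD states, with any number of clusters, realize patterns that contain both constant and disordered stretches.

\begin{result}\label{r3}
Assume \eqref{cd}.
(i) A pattern is realized by a steady state if and only if $|m|\leq m_c$. This state is unique, and it is exponentially stable if and only if $|m|<m_c$.
(ii) If $\omega\geq\sqrt3$, every other steady state has a positive eigenvalue. Hence almost every solution converges to one of the states in (i), and the number of exponentially stable steady states is exactly
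\[
\mathcal N=\sum_{|2n-N|<m_cN}\binom Nn .
\]
(iii) If $\omega\geq\sqrt3$, then $m_c>1/3$, and the constant $1/3$ is optimal. In particular, every pattern with $N/3\leq n\leq2N/3$ is stable throughout the region \eqref{cd}, and $\mathcal N\geq2^N(1-2e^{-N/18})$.
\end{result}

For example, take $\omega=2$ and $\epsilon=8$, as in Ref.~\cite{ban}. The quartic is $3\mu^4-10\mu^3+16\mu^2-104\mu+80=0$, which gives $q_c\approx0.882$, $h_c\approx0.372$ and $q_e\approx1.583$. For $N=100$, the stable patterns are those with $14\leq n\leq86$ when $Q=0.4$ ($m_c\approx0.737$), and those with $30\leq n\leq70$ when $Q=0.7$ ($m_c\approx0.414$). When $m_c>1$, the list also contains the two uniform patterns, which are the nontrivial AD states of Ref.~\cite{bg}.

A reduction to at most three levels is familiar from globally coupled bistable units \cite{salman}. The fractions $1/3$ and $2/3$ are known from the cubic normal form of bifurcations with permutation symmetry \cite{elm}. Result~\ref{r3} holds for the full equations at any distance from the bifurcation.

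We begin the proof with existence. Every steady state has $|h|\leq h_c$, since otherwise all the $q_i$ would have the sign of $h$, contradicting Eq.~\eqref{ss}. A pattern is therefore realized precisely when
\[
\Xi(h)=h+\frac\alpha2\big[(1+m)q_+(h)+(1-m)q_-(h)\big]
\]
has a zero in $[-h_c,h_c]$. This function is strictly increasing, and $\Xi(\pm h_c)=\frac\alpha2(q_e+q_c)(m\pm m_c)$. So there is a unique zero if $|m|\leq m_c$, and it is an interior point if $|m|<m_c$. Otherwise there is none.

For stability we need the determinant of the Jacobian $J$ at a steady state. The map $(x,y)\mapsto(f,g)=(\mu x-\omega y,\ \omega x+\mu y)$ has Jacobian determinant $G$, and $x=X(-f)$ on $g=0$. The vector field is $(f-Kx,\,g)$, so its derivative with respect to $(f,g)$ is block triangular. Hence $\det J=\det[I-K\,\mathrm{diag}(\psi_i)]\prod_iG_i$. If all the $H_i'=H'(q_i)$ are nonzero, the formula for a rank-one update gives
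\begin{equation}\label{det}
\det J=\Big[1-Q+\frac QN\sum_i\frac1{H_i'}\Big]\prod_iG_iH_i' .
\end{equation}
In the same way, the $2\times2$ Jacobian $J_i$ of one oscillator in a frozen mean field has
\begin{equation}\label{block}
\det J_i=G_iH_i',\qquad \mathrm{tr}\,J_i=2-4\rho_i-\epsilon<0 .
\end{equation}
If two oscillators occupy the same point, opposite perturbations of them leave the mean field unchanged. The eigenvalues of their $J_i$ are then eigenvalues of $J$. When $|m|=m_c$, the majority of the oscillators, hence at least two, sit at a point with $H'=0$. So $J$ has a zero eigenvalue in that case.

Now let $|m|<m_c$, so that all $H_i'>0$ and all $\rho_i>0$. Replace $Q$ by any $Q'\in[0,Q]$, and choose the constants $c_i$ in Eq.~\eqref{gen} so that the given point remains a steady state. Its Jacobian $J(Q')$ is invertible, by Eq.~\eqref{det} with $Q'$ in place of $Q$. Since $\dot V$ vanishes to second order at this point, $\nabla V\,J(Q')=0$, and so $\nabla V=0$ there. The quadratic part $V_2$ of $V$ therefore satisfies
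\[
\dot V_2\leq-\frac12\sum_i\rho_i\,|\delta\dot Z_i|^2
\]
along solutions $\delta Z$ of the linearized equations. These equations thus have no nonconstant periodic solution, and $J(Q')$ has no eigenvalue on the imaginary axis. At $Q'=0$ all the eigenvalues have negative real parts, by Eq.~\eqref{block}. By continuity the same is true at $Q'=Q$. This proves (i).

Parts (ii) and (iii) rest on two estimates, valid for $\omega\geq\sqrt3$. With $\beta=\epsilon/D_0-1>0$, they are
\begin{align}
q_+'(h)+q_0'(h)+q_-'(h)&>-\frac6{\epsilon-2}&&\text{for }|h|<h_c,\label{three}\\
H'(q)&\geq2\beta&&\text{for }q>0,\ 0\leq H(q)\leq h_c .\label{steep}
\end{align}
We first draw the consequences and then prove the estimates.

A steady state that realizes no pattern has an oscillator with $|q_i|<q_c$, and hence $|h|<h_c$. If there are two such oscillators, they occupy the same point. Then $\det J_i<0$, and $J$ has a positive eigenvalue. If there is exactly one, the product in Eq.~\eqref{det} is negative. It then suffices to show that
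\[
\Delta=\frac N\alpha+\sum_i\frac1{H_i'}>0 ,
\]
because a real matrix of even order with negative determinant has a positive eigenvalue.

If both outer branches are occupied, then $N\geq3$, and $\Delta\geq3/\alpha+q_+'+q_0'+q_-'$. This is positive by Eq.~\eqref{three}, since $3/\alpha\geq6/(\epsilon-2)$.

Otherwise, by symmetry, we may assume that $N-1$ oscillators are on the upper branch. Equation~\eqref{ss} then gives $h<0$, $q_0>0$ and $N/\alpha=[(N-1)q_++q_0]/|h|$. For both $q=q_+$ and $q=q_0$, Eq.~\eqref{ids} gives $|h|/q=\epsilon\mu/D-1\leq\beta$. Hence $N/\alpha\geq2/\beta$. Moreover $6/(\epsilon-2)<3/(2\beta)$, because $D_0\geq4$. Finally $q_-'(h)=q_+'(|h|)\leq1/(2\beta)$, by Eq.~\eqref{steep}. Therefore
\[
\Delta\geq\frac2\beta+q_+'+q_0'>\frac2\beta-\frac3{2\beta}-\frac1{2\beta}=0 .
\]
There are finitely many steady states, so Result~\ref{r1} and the center-stable manifold theorem complete the proof of (ii).

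For (iii), integrate Eq.~\eqref{three} from $0$ to $h_c$. The sum of the three branches is $0$ at $h=0$ and $q_e-2q_c$ at $h=h_c$. Thus
\[
q_e-2q_c>-\frac{6h_c}{\epsilon-2}\geq-\frac{3h_c}\alpha ,
\]
which is equivalent to $m_c>1/3$. The bound on $\mathcal N$ is Hoeffding's inequality. To see that $1/3$ is optimal, fix $0<Q\leq1-2/D_0$ and let $\epsilon\downarrow D_0$. Since
\[
H(q)=-\beta q+\epsilon(\omega^2-1)D_0^{-3}q^3+O(q^5),
\]
we have $q_e/q_c\to2$ and $h_c/q_c\to0$. So $m_c\to1/3$.

We now prove Eq.~\eqref{three}. The idea is to express the three real slopes through the two remaining roots of $P_h$. As $L(1)=D_0-\epsilon<0$, we can write $L=(\mu-\mu_-)(\mu-\mu_+)$ with $0<\mu_-<1$. Since $\mu_-\mu_+=\omega^2$, the larger root $a\equiv\mu_+$ satisfies $a>\omega^2\geq3$. We need three facts.

(a) {\it For $h\neq0$, exactly two roots of $P_h$ lie in the half-plane $\mathrm{Re}\,\mu>a$.} Clearly $P_h(a)\neq0$. A root $\mu=a+j\tau$ with $\tau>0$ would satisfy
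\[
h^2=\tau^2(\mu-1)(\mu-\mu_-)^2/D .
\]
Here $0<\arg(\mu-1)<\pi/2$ and $0<\arg D<2\arg\mu<2\arg(\mu-\mu_-)<\pi$. The right-hand side thus has its argument in $(0,3\pi/2)$, which is impossible. By conjugation, no root lies on the line $\mathrm{Re}\,\mu=a$, so the number of roots to its right does not depend on $h$. The asymptotics for $h\to\infty$ given above show that this number is two.

(b) {\it In this half-plane, $|\psi(\mu)|\leq\psi(a)$.} The function $\psi$ is analytic there and vanishes at infinity, so it suffices to consider the line $\mu=a+j\tau$. For a real polynomial $R$, write $[R]=|R(a+j\tau)|^2/R(a)^2$. For a quadratic $R=(\mu-\mu_1)^2+\sigma^2$, with $S=R(a)$, we have
\[
[R]=1+2\,\frac{S-2\sigma^2}{S^2}\,\tau^2+\frac{\tau^4}{S^2}.
\]
Factor $B=(\mu-\mu_0)B_2$, where $B_2=\mu^2+\mu_0\mu+\mu_0^2+3\omega^2$. For $B_2$ we have $\sigma^2\geq3\omega^2$ and $S\geq a^2+3\omega^2$. Hence
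\[
\frac{S-2\sigma^2}{S^2}\leq\frac1{S+6\omega^2}\leq\frac1{a^2+9\omega^2}\leq\frac{a^2-\omega^2}{(a^2+\omega^2)^2},
\]
where the last step is equivalent to $3a^2\geq5\omega^2$. The coefficient of $\tau^4$ is also smaller for $B_2$ than for $D$. So $[B_2]\leq[D]$.

For $G/3$, put $\xi=a-1/3>8/3$. Then $S=\xi^2+\sigma^2$ and $\sigma^2=\omega^2/3-1/9<\xi/3$. Therefore
\[
2\,\frac{S-2\sigma^2}{S^2}\geq\frac{2(\xi-1/3)}{\xi(\xi+1/3)^2}\geq\frac1{(\xi-1/3)^2}\geq\frac1{(a-\mu_0)^2}.
\]
The middle step follows from $1/(3\xi)<1/8$ and $2(7/8)^3>(9/8)^2$. So $[\mu-\mu_0]\leq[G]$. Multiplying the two inequalities gives $[B]\leq[DG]$, which proves (b).

(c) {\it We have $\epsilon\psi(a)<(\epsilon+4)/(3\epsilon)<1$.} Since $\epsilon=D(a)/a$, the first inequality says that $a(D+4a)G-3BD>0$ at $\mu=a$. This polynomial equals
\[
10a^4-8a^3-8\omega^2a^2(a-1)-\omega^4(8a-6).
\]
It decreases with $\omega^2$, so it exceeds its value at $\omega^2=a$, which is $2a^2(a-1)(a-3)>0$. The second inequality holds because $\epsilon>2$.

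Now let $0<|h|<h_c$. The three branches give three real roots of $P_h$, which are distinct because $q=hD/L$. The other two roots are those in (a). Write $P_h=D(h^2-T)$, where $T=(1-\mu)L^2/D$. For real $\mu\leq1$ we have $T=H(q)^2$, and differentiation gives
\[
\frac{dT}{d\mu}=-\frac{LG(1-\epsilon\psi)}{D}.
\]
This is an identity between rational functions, so it holds for complex $\mu$ as well. At each root, therefore, $dP_h/d\mu=LG(1-\epsilon\psi)$. This is nonzero at all five roots, by (b) and (c) in the case of the last two. The residues of $LG/P_h$ add up to $3$, because $LG/P_h\sim3/\mu$ at infinity. Hence
\[
\sum_{P_h(\mu)=0}\frac1{1-\epsilon\psi(\mu)}=3 .
\]
The three real roots contribute $q_+'+q_0'+q_-'$. Bounding the other two terms by (b) and (c), we get
\[
q_+'+q_0'+q_-'\geq3-\frac2{1-\epsilon\psi(a)}>3-\frac{3\epsilon}{\epsilon-2}=-\frac6{\epsilon-2}.
\]
The first inequality extends to $h=0$ by continuity. This proves Eq.~\eqref{three}.

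To prove Eq.~\eqref{steep}, suppose first that $\mu\geq0$. The condition $H\geq0$ means $1\geq\epsilon\mu/D$. Equation~\eqref{ids} then gives
\[
H'-2\beta=3-\epsilon\psi-\frac{2\epsilon}{D_0}\geq\frac{2\epsilon\rho}{D}\left[\frac{\omega^2-\mu^2}{G}-\frac{\omega^2-\mu}{D_0}\right]\geq0 ,
\]
since $\mu^2\leq\mu$ and $G\leq D_0$ on $[0,1]$.

Suppose next that $\mu=-\nu<0$. Then $0<\epsilon X(q)<H(q)\leq h_c<\epsilon|X(q_c)|$. Because $X^2=(1-\mu)\mu^2/D$, we have $X(q_c)^2\leq4/(27\omega^2)$. Together with $D\leq\omega^2(1+\nu^2)$, this gives
\[
\frac{(1+\nu)\nu^2}{1+\nu^2}<\frac4{27}.
\]
The left-hand side is increasing and equals $28/145>4/27$ at $\nu=2/5$, so $\nu<2/5$. In this range $G\leq D_0+\nu\leq D_0(1+\nu/2)$, while $-B\geq\omega^2(2+3\nu)$. Thus
\[
-\psi\geq\frac{2+3\nu}{D_0(1+\nu^2)(1+\nu/2)}\geq\frac2{D_0},
\]
and $H'\geq1+2\epsilon/D_0>2\beta$. The proof of Result~\ref{r3} is complete.

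Finally we ask which pattern is selected. Reference~\cite{ban} suggested that initial conditions drawn symmetrically about zero produce an incoherent domain. We prove this, and we identify the branch that each oscillator takes. Put
\[
\ell(Z)=\omega x+\mu_+y,\qquad Z^*=x^*+jy^*=\sqrt{\frac{1-\mu_-}{\mu_-^2+\omega^2}}\;(-\mu_-+j\omega).
\]
The point $Z^*$ corresponds to $q_+(0)$. It is the OD value for two oscillators found in Ref.~\cite{bg}.

\begin{result}\label{r4}
Assume \eqref{cd}. For each $N$ take initial states $Z_i(0)$ in a fixed disc. Suppose that their empirical distributions converge weakly to a measure $\Lambda$ that is symmetric under $Z\to-Z$ and gives no mass to the line $\ell=0$. Let $s_i=\mathrm{sign}\,\ell(Z_i(0))$. Then for every $\delta>0$,
\[
\max_{i:\ |\ell(Z_i(0))|\geq\delta}\big|Z_i(\infty)-s_iZ^*\big|\longrightarrow0\qquad(N\to\infty).
\]
\end{result}

For instance, start two blocks of equal length at $\pm Z_0$, with $\ell(Z_0)\neq0$. Start a third block at independent random points, drawn from a symmetric density of bounded support. Let each block be a fixed fraction of the network. Almost surely the hypotheses hold. For large $N$, the first two blocks end as coherent domains on opposite branches. In the third block, the final signs agree with the independent fair signs $s_i$ at all but $o(N)$ sites. This is chimera death, and using more blocks gives multi-cluster chimera death.

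To prove Result~\ref{r4}, we compare each oscillator with the solution $\zeta_i$ of $\dot\zeta=(A-|\zeta|^2)\zeta$ that has the same initial state. Explicitly,
\[
\zeta_i(t)=e^{At}Z_i(0)\Big(1+2\int_0^t|e^{At'}Z_i(0)|^2dt'\Big)^{-1/2}.
\]
The eigenvalues of $A$ are $1-\mu_->0$ and $1-\mu_+<0$, and $\ell=0$ is the stable eigenline. So $\zeta_i(t)\to s_iZ^*$, uniformly for initial states in the disc with $|\ell|$ bounded away from zero.

Let $R\geq1$ bound the initial moduli. Then $\bar\rho\leq R^2$ for all times, and $d|Z_i|/dt\leq|Z_i|-|Z_i|^3+\epsilon R$. Hence all the $|Z_i(t)|$ are bounded by a constant $R_1$ that does not depend on $N$.

For $0<\delta'\leq\delta$, let $\mathcal S=\{i:|\ell(Z_i(0))|\geq\delta'\}$, and let $\langle\cdot\rangle$ be the average over $\mathcal S$. The deviations $e_i=Z_i-s_iZ^*$, $i\in\mathcal S$, obey
\[
\dot e_i=J_*e_i+\epsilon QE\langle e\rangle+(\eta(t),0)^T+O(|e_i|^2),\qquad
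\eta=\epsilon Q\big(\bar x-\langle x\rangle+\langle s\rangle x^*\big).
\]
Here $E=\mathrm{diag}(1,0)$, and $J_*$ is the block $J_i$ at $\pm Z^*$, which is the same for both signs. The matrix $J_*$ is stable by Eq.~\eqref{block}. So is $J_*+\epsilon QE$, whose trace is $2-4|Z^*|^2-\kappa<0$ and whose determinant is $G[Q+(1-Q)H']>0$.

The linear part of the equation evolves $e_i$ into $e^{J_*t}(e_i-\langle e\rangle)+e^{(J_*+\epsilon QE)t}\langle e\rangle$. It therefore decays exponentially in the maximum norm, with constants independent of $N$ and $\mathcal S$. Variation of constants gives $r_0,C>0$, also independent of $N$ and $\mathcal S$, with the following property. If $r\leq r_0$, $\sup_t|\eta|\leq r$ and $\max_{\mathcal S}|e_i(t_0)|\leq r$, then $\max_{\mathcal S}|e_i(t)|\leq Cr$ for all $t\geq t_0$.

Fix $r\leq r_0$. We have $|\bar x-\langle x\rangle|\leq2R_1(1-|\mathcal S|/N)$. Choose $\delta'$ so that $\Lambda(|\ell|=\delta')=0$ and $\Lambda(|\ell|<\delta')$ is sufficiently small. Symmetry gives $\langle s\rangle\to0$, so $\sup_t|\eta|\leq r$ for all large $N$.

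Next choose $t_0$, independent of $N$, such that $|\zeta_i(t_0)-s_iZ^*|\leq r/2$ on $\mathcal S$. The flow of $\zeta$ is odd and $\Lambda$ is symmetric, so $\bar\zeta(t)\to0$ as $N\to\infty$, uniformly on $[0,t_0]$. Since $|\bar x|\leq|\bar\zeta|+\max_i|Z_i-\zeta_i|$, Gronwall's inequality gives $\max_i|Z_i(t_0)-\zeta_i(t_0)|\to0$. For large $N$, then, $|e_i(t)|\leq Cr$ for all $i\in\mathcal S$ and all $t\geq t_0$. The limits $Z_i(\infty)$ exist by Result~\ref{r1}, and $r$ is arbitrary. This proves Result~\ref{r4}.

In conclusion, the curve $\epsilon=2/(1-Q)$, known as a Hopf line of two oscillators \cite{bg}, is the exact boundary of global quenching in a network of any size. At and beyond it there are no periodic, quasiperiodic or chaotic states, and in particular no permanent amplitude chimeras. For $\omega\geq\sqrt3$ we have listed and counted the stable steady states, and we have shown that the death patterns attract almost every solution once $\epsilon>1+\omega^2$. Results~\ref{r2} and \ref{r3} give the fate of almost every initial state at all five parameter points of Figs.~1 and 2 of Ref.~\cite{ban}.

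Some cases remain open. For $\epsilon(1-Q)<2$ with $\epsilon>1+\omega^2$, stable OD can coexist with the IPS orbit, and we have not classified the attractors there or for $\epsilon<2$. For $1\leq\omega<\sqrt3$ we have not shown that the list of stable states is complete. We have also not treated $\omega<1$, or the van der Pol network of Ref.~\cite{ban}.

\end{document}
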